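\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{defn}[theorem]{Definition}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\kb}{\overline{k}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fr}{Fr}

\title{Companions of abelian origin on normal varieties}
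\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Deligne's conjecture on companions concerns normal varieties over a finite field, and is known for smooth ones. Let $\cE$ be an irreducible lisse sheaf or overconvergent $F$-isocrystal, with determinant of finite order, on an arbitrary normal variety $X$. Suppose that $\cE$ is generically built out of the cohomology of an abelian variety. We show that all \'etale and crystalline companions of $\cE$ on the smooth locus extend to $X$. When $\cE$ occurs in $H^1$ up to twist, we obtain the conjecture in full; this covers all objects of rank $2$ with infinite monodromy at infinity. The main step realizes the tensor factors of a Tate module by abelian schemes, which we construct by algebraizing along the union of the diagonal and the graph of Frobenius.
\end{abstract}

\maketitle

\section{Introduction}

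\subsection{Companions beyond the smooth case}

Let $k$ be a finite field of characteristic $p$ and let $X$ be a normal variety over $k$. As in \cite{Ked1}, a \emph{coefficient object} on $X$ is a lisse Weil $\Qb_\ell$-sheaf for some $\ell\neq p$, or an overconvergent $F$-isocrystal with coefficients in $\Qb_p$. Write $P(\cE_x,T)$ for the reverse characteristic polynomial of Frobenius at a closed point $x$. Two coefficient objects are \emph{companions} if these polynomials are algebraic and agree for every $x$, under a chosen identification of the two copies of $\Qb$.

\begin{conj}[after {\cite[Conjecture~1.2.10(v), (vi)]{Weil2}}]\label{conj}
An irreducible coefficient object on $X$ with determinant of finite order has a companion in every category of coefficient objects, for every identification of $\Qb$.
\end{conj}

For curves this is due to Lafforgue \cite{Laf} and Abe \cite{Abe}. For smooth $X$ it is due to Drinfeld \cite{Dri}, Abe--Esnault \cite{AE}, and Kedlaya \cite{Ked1,Ked2}. Zheng \cite{Zhe} extended the \'etale case to smooth Artin stacks, and thereby to quotient singularities.

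For general $X$, these results give a companion on the smooth locus $X^{\mathrm{sm}}$, and the first problem is to extend it to $X$. Curves cannot decide this. The exceptional fiber of a resolution may contain a cycle of curves, and a sheaf may be trivial on each of them and still have monodromy around the cycle; compare \cite[\S6]{Dri}.

\subsection{Results}

We solve the extension problem for one class of coefficient objects, with no condition on $p$ or on the singularities.

\begin{defn}\label{D:origin}
A coefficient object $\cE$ on $X$ is \emph{of abelian origin} if there are a finite \'etale cover $U'$ of a dense open subset of $X^{\mathrm{sm}}$, and an abelian scheme $A$ over $U'$, such that $\cE|_{U'}$ lies in the Tannakian category generated by $H^1(A)$ and the constant objects.
\end{defn}

Nothing is assumed about $A$ outside $U'$; in particular, $H^1(A)$ need not extend. Call a closed point $x\in X$ \emph{accessible} if there are a smooth connected curve $C$, a morphism $C\to X$ whose image meets $X^{\mathrm{sm}}$, and a point of $C$ above $x$ with the same residue field as $x$.

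\begin{theorem}\label{T:A}
Let $\cE$ be an irreducible coefficient object on $X$ with determinant of finite order, and suppose that $\cE$ is of abelian origin. Then every companion of $\cE|_{X^{\mathrm{sm}}}$, \'etale or crystalline, extends to a coefficient object $\cF$ on $X$, again irreducible with determinant of finite order. We have $P(\cF_x,T)=P(\cE_x,T)$ at every smooth or accessible point. At the remaining points the roots of these polynomials agree up to roots of unity.
\end{theorem}

\begin{theorem}\label{T:B}
In Theorem~\ref{T:A}, suppose that $U'$ and $A$ can be chosen so that some constituent of $\cE|_{U'}$ is a constant twist of a constituent of $H^1(A)$. Then $\cF$ is a companion of $\cE$ on all of $X$. Thus Conjecture~\ref{conj} holds for $\cE$.
\end{theorem}

By work of Krishnamoorthy--P\'al, this yields a case in which no geometric origin is assumed.

\begin{cor}\label{C:rank2}
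Conjecture~\ref{conj} holds for every object of rank $2$ whose restriction to some dense smooth affine open subset has infinite monodromy at infinity in the sense of \cite{KP2}.
\end{cor}

\subsection{Tensor factors and the graph of Frobenius}

Suppose that an abelian scheme is isogenous to a constant one on each curve of a cycle. Its monodromy around the cycle is then a quasi-isogeny, and so can be compared across categories. The difficulty is that $\cE$ may see only some simple factors of the monodromy group of $A$. The other factors can vary along the exceptional curves, and then there is no quasi-isogeny to use.

We therefore need an abelian scheme which realizes a single tensor factor $W_1$ of a constituent $W_1\otimes W_2$ of $H^1(A)$. Over $\mathbb{C}$, constructions of this kind rest on Riemann's theorem, as in \cite[2.3.10]{DelSh}. Over $k$ we consider $W_1\boxtimes W_2$ on the square of a curve. This comes from $A$ both on the diagonal and on the graph of Frobenius, and the union of these two curves is positive enough to algebraize a formal abelian scheme.

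The combination of Serre--Tate theory with algebraization along an ample subvariety comes from Krishnamoorthy--P\'al \cite{KP1}. The intersection calculation is Weil's, and the use of a partial Frobenius goes back to Drinfeld. The principle that an $\ell$-adic homomorphism of abelian schemes is rational if it is so at one point is Grothendieck's \cite{Gro}.

\subsection{What is not proved}

We fall short of Conjecture~\ref{conj} in two ways. First, we say nothing about objects which are not of abelian origin, since the method needs a moduli space satisfying the Serre--Tate theorem. Second, outside the setting of Theorem~\ref{T:B} we do not remove the ambiguity by roots of unity at inaccessible points.

\section{Coefficient objects and abelian schemes}

\begin{notation}
Fix a prime $\ell\ne p$ and put $N:=\ell^2$. A \emph{level structure} on an abelian scheme is a trivialization of its $N$-torsion. Recall that an $\ell$-adic integral matrix of finite order which is congruent to $1$ modulo $N$ is the identity. We write $\Qb_*$ for the coefficient field of an unspecified category.

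Varieties are integral and separated. A \emph{finite cover} of a normal variety is its normalization in a finite separable extension of the function field; this includes extensions of $k$. \emph{Alterations} are proper, surjective, and generically \'etale.

A \emph{constant twist} is a tensor product with an object of rank $1$ pulled back from a finite field. A constant object of rank $1$ over an extension of $k$ is always the pullback of one over $k$. A \emph{tensor construction} on $\cH$ is an object $\cH^{\otimes a}\otimes(\cH^\vee)^{\otimes b}$ with $a+b\geq1$. We write $\cE\prec\cH$ if every constituent of $\cE$ is a constant twist of a constituent of a tensor construction on $\cH$.
\end{notation}

\subsection{Known results}

\begin{theorem}\label{T:smooth}
Let $Y$ be a smooth variety over $k$.
\begin{enumerate}
\item[(a)] Let $\cE$ be irreducible with determinant of finite order. Then the $P(\cE_y,T)$ have coefficients in one number field, and their roots have absolute value $1$ at every place not above $p$.
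\item[(b)] A semisimple object with algebraic Frobenius polynomials has a unique semisimple companion in each category, for each identification of $\Qb$. The constituents of two companions are companions in pairs. Passage to companions preserves the condition that the determinant has finite order.
\item[(c)] If two objects on $Y$ are companions on a dense open subset $U$, they are companions on $Y$. If $\cE$ is defined on $Y$, then every semisimple companion of $\cE|_U$ extends to $Y$.
\end{enumerate}
\end{theorem}
\begin{proof}
See \cite[Theorem~1.3 and \S\S4.3--4.6]{Ked1}, together with \cite{Ked2} for the existence of crystalline companions.
\end{proof}

In particular, the relation $\prec$ between such objects passes to companions.

\begin{prop}\label{P:descent}
\begin{enumerate}
\item[(a)] For $X$ normal and $U\subseteq X$ dense and open, restriction of coefficient objects from $X$ to $U$ is fully faithful, and its essential image is closed under subquotients.
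\item[(b)] Proper surjective morphisms of separated schemes of finite type over $k$ are of effective descent for overconvergent $F$-isocrystals, and for lisse \'etale sheaves with integral coefficients.
\end{enumerate}
\end{prop}
\begin{proof}
In the \'etale case, (a) is the surjectivity of $\pi_1(U)\to\pi_1(X)$ and (b) follows from \cite[IX, Th\'eor\`eme~4.12]{SGA1}. For overconvergent isocrystals, (a) is the main theorem of \cite{LZ} and (b) is the main theorem of \cite{Laz}. Frobenius structures and coefficients may be added formally.
\end{proof}

We use (b) for both objects and morphisms. Equalities between morphisms, such as the cocycle condition, can be checked on fibers at closed points. In the \'etale case our descent data will always preserve an evident lattice.

An abelian scheme $B$ over a smooth variety $Y$ has a first cohomology object $H^1(B)$ in every category, compatible with base change (see \cite{Ete} for overconvergence). We write $H^1_\ell(B)$ for the $\ell$-adic one, and put $\End^0:=\End\otimes\QQ$.

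\begin{prop}\label{P:tate}
\begin{enumerate}
\item[(a)] The object $H^1(B)$ is semisimple, and
\[\Hom(H^1(B'),H^1(B))=\Hom(B,B')\otimes\Qb_*.\]
\item[(b)] Let a number field $K$ act up to isogeny on an abelian variety over $\kb$. Then $H^1$ is free over $K\otimes\Qb_*$. The characteristic polynomial on this module of a rational endomorphism commuting with $K$ lies in $K[T]$ and is independent of the category.
\item[(c)] If $B$ is simple, then any two constituents of $H^1(B)$, in any two categories, are companions for a suitable identification of $\Qb$.
\end{enumerate}
\end{prop}
\begin{proof}
The formula in (a) is due to Tate, Zarhin, and Mori in the \'etale case \cite[Chapitre~XII]{MB}. In the crystalline case it follows from \cite[Theorem~2.6]{dJ98}, \cite{dJ95}, and \cite[Lemma~2.10]{Ked1}. The object $H^1(B)$ is pure, hence geometrically semisimple, and Frobenius is semisimple on each closed fiber; so $H^1(B)$ is semisimple. Part (b) is classical. For (c), let $K$ be the center of $\End^0(B)$. By (a), the eigenspaces for $K$ are the isotypic components, and they all have the same multiplicity. By (b), they are companions.
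\end{proof}

\subsection{Extending abelian schemes}

Polarized abelian schemes with level structure, of given dimension and polarization degree, have a quasiprojective fine moduli scheme over $k$. We denote it by $\cA$.

\begin{lemma}\label{L:extend}
Let $B$ be an abelian scheme with level structure over a dense open subset $U$ of a normal variety $X$. Suppose that for every smooth connected curve $C$ and morphism $C\to X$ meeting $U$, the pullback of $H^1_\ell(B)$ extends to $C$. Then $B$ extends to an abelian scheme over a smooth quasiprojective alteration of $X$.
\end{lemma}
\begin{proof}
Choose a polarization, giving a morphism $U\to\cA$. Let $\overline{\cA}$ be a projective closure of $\cA$ and let $Z\subseteq X\times\overline{\cA}$ be the closure of the graph. Each closed point of $Z$ is in the image of a smooth curve $C\to Z$ meeting $U$. By the N\'eron--Ogg--Shafarevich criterion, $B$ extends over $C$ with its polarization and level structure, so $C$ maps into $\cA$. Hence $Z\subseteq X\times\cA$. As $Z\to X$ is proper and birational, it suffices to apply \cite[Theorem~4.1]{dJ96} to $Z$.
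\end{proof}

\section{Formal abelian schemes and lattices}

\subsection{Algebraization}

We use the following theorem of Hironaka--Matsumura \cite[Theorems~2.7, 3.3]{HM}. Let $T\to\PP^n$ be a surjective morphism from a smooth projective variety over an algebraically closed field. Then the inverse image of a line is connected, and every formal-rational function along it is a rational function on $T$. By taking Galois invariants, the same holds over $k$ when $T$ is geometrically connected.

\begin{lemma}\label{L:alg}
Let $T$ be smooth, projective, and geometrically connected of dimension $n\geq2$ over $k$. Let $D$ be the reduced inverse image of a line under a surjective morphism $T\to\PP^n$. Let $\cG$ be a $p$-divisible group on a neighborhood of $D$, with a homomorphism $\mu\colon\cG\to\cG^\vee$. Suppose that $(\cG,\mu)|_D$ comes from a polarized abelian scheme with level structure over $D$. Then $(\cG,\mu)$ comes from a polarized abelian scheme with level structure over a neighborhood of $D$.
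\end{lemma}
\begin{proof}
By the Serre--Tate theorem \cite[Theorem~1.2.1]{KatzST}, the abelian scheme and its polarization deform along $(\cG,\mu)$ to every infinitesimal neighborhood of $D$. The level structure deforms uniquely. We obtain a morphism from the formal completion $\widehat T$ to $\cA\subseteq\PP^m$.

The ratios of its projective coordinates are formal-rational functions, hence rational. The resulting rational map is regular at each $z\in D$, because $k(T)\cap\widehat{\cO}_{T,z}=\cO_{T,z}$. It therefore defines a polarized abelian scheme $B$ with level structure near $D$, together with an isomorphism $B[p^\infty]\cong\cG$ over $\widehat T$.

On the $p^j$-torsion, this isomorphism is a formal morphism between the vector bundles underlying two Hopf algebras. Its matrix entries with respect to rational bases are again rational functions. Thus $B[p^\infty]\cong\cG$ over $k(T)$, compatibly with polarizations. By \cite[Corollary~1.2]{dJ98} and normality, this isomorphism extends wherever both sides are defined.
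\end{proof}

\subsection{Lattices with prescribed slopes}

The next lemma is a two-sided form of an argument of Katz \cite[\S2.6]{KatzSl}; see also \cite{KP1}. Here $F$ is the absolute Frobenius, and valuations are normalized by $v(p)=1$.

\begin{lemma}\label{L:lattice}
Let $(\cM,\varphi)$ be a convergent $F$-isocrystal on a smooth variety $Y$, with coefficients in a finite extension $L$ of $\QQ_p$. Suppose that its generic slopes lie in $[v(\alpha),v(\beta)]$, with $\alpha,\beta\in L^\times$. Then, away from a closed subset of codimension at least $2$, $\cM$ has an $\cO_L$-stable locally free crystalline lattice $M$ such that
\[\beta M\subseteq\varphi(F^*M)\subseteq\alpha M.\]
\end{lemma}
\begin{proof}
We describe lattices by coherent submodules, stable under the connection, over smooth formal lifts of affine opens. By \cite[Th\'eor\`eme~2.4.2]{Ber} there is a lattice $M_0$, which we may take to be $\cO_L$-stable and reflexive. Inclusions between reflexive lattices can be checked at the generic point of $Y$. There, the Dieudonn\'e--Manin classification shows that the iterates of $\alpha^{-1}\varphi$ and of $\beta\varphi^{-1}$ have bounded denominators.

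Consequently, the reflexive hull $M_1$ of $\sum_{n\geq0}(\alpha^{-1}\varphi)^n(F^{n*}M_0)$ is a lattice, and $\varphi(F^*M_1)\subseteq\alpha M_1$. Likewise
\[M:=\bigcap_{n\geq0}(\beta^{-1}\varphi)^n(F^{n*}M_1)\]
is a reflexive lattice. As $F$ is finite and flat, $F^*$ commutes with intersections, and both required inclusions follow. Finally, a reflexive module over a regular ring is locally free outside codimension $3$, and $M[1/p]$ is locally free. So $M$ is locally free outside codimension $2$ in $Y$.
\end{proof}

The lattice $M$ is also projective over the tensor product of the lifted structure ring with $\cO_L$, because that ring is regular. We may therefore take tensor products of such lattices over $\cO_L$.

\section{Tensor factors}

This section proves the following statement. We write $\overline G$ for geometric monodromy groups.

\begin{prop}\label{P:factor}
Let $A$ be an abelian scheme over a smooth variety $U$. Let $W_1,W_2$ be geometrically irreducible lisse Weil $\Qb_\ell$-sheaves such that $W_1\otimes W_2$ is a constituent of $H^1_\ell(A)$. Assume that $\det W_1$ has finite order, and that $\overline G(W_1\oplus W_2)$ is connected and equal to $\overline G(W_1)\times\overline G(W_2)$. Then, on a dense open subset of a finite cover of $U$, some constant twist of $W_1$ is a constituent of $H^1_\ell(B)$ for an abelian scheme $B$.
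\end{prop}

If $W_1$ has rank $1$, take for $B$ a constant elliptic curve. If $W_2$ has rank $1$, it is constant and we take $B=A$. So assume that both groups $\overline G(W_i)$ are nontrivial; they are semisimple. By Theorem~\ref{T:smooth}(a), the Frobenius eigenvalues of $W_1$ and $W_2$ are Weil numbers of weights $0$ and $1$ respectively, and they are units away from $p$.

The hypotheses survive finite covers. We may thus assume that $A$ is simple, that all its geometric endomorphisms are defined, and that it has a level structure. We may also assume that each of the finitely many $\ell$-adic companions of $W_1$ and $W_2$ has a lattice on which $\pi_1(U)$ acts trivially modulo $N$.

\subsection{Absence of degeneration}

\begin{lemma}\label{L:boundary}
Let $j\colon C^\circ\to C$ be the smooth compactification of an affine curve, and let $v$ be a $p$-adic valuation on $\Qb_\ell$. If the Frobenius eigenvalues of a lisse sheaf $\cH$ on $C^\circ$ are $v$-integral, then so are those on the stalks of $j_*\cH$.
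\end{lemma}
\begin{proof}
The $L$-function has $v$-integral coefficients, and the eigenvalues on the geometric groups $H^0$ and $H^2_c$ are $v$-integral. By the trace formula, so are the eigenvalues on $H^1_c$. Now use the exact sequence $H^0\to\bigoplus_{c\notin C^\circ}(j_*\cH)_c\to H^1_c$.
\end{proof}

\begin{lemma}\label{L:proper}
There is a smooth projective variety $Y$, birational to a finite cover of $U$, over which $A$, $W_1$, and $W_2$ extend.
\end{lemma}
\begin{proof}
For $\sigma\colon\Qb\to\Qb_p$, let $w_i(\sigma)$ be the difference between the largest and smallest generic slopes of the corresponding crystalline companion of $W_i$. Since the slopes of $A$ lie in $[0,1]$,
\begin{equation}\label{eq:width}
w_1(\sigma)+w_2(\sigma)\leq1.
\end{equation}
By semicontinuity of Newton polygons, the slopes of $W_i\otimes W_i^\vee$ at all closed points, measured using $\sigma$, lie in $[-w_i(\sigma),w_i(\sigma)]$.

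Suppose that $W_i$ has infinite local monodromy at a boundary point of some curve mapping to $U$. The logarithm of monodromy embeds $\Qb_\ell(1)$ into the inertia invariants of $W_i\otimes W_i^\vee$. Applying Lemma~\ref{L:boundary} after a constant twist gives $w_i(\sigma)\geq1$ for every $\sigma$. By \eqref{eq:width}, the other factor $W_j$ then has $w_j(\sigma)=0$ for every $\sigma$.

The Frobenius eigenvalues of $W_j\otimes W_j^\vee$ now have absolute value $1$ at all places and have bounded degree over $\QQ$. They are therefore roots of unity of bounded order. By Chebotar\"ev density, the same holds for the eigenvalues of every element of the monodromy group. This is absurd, since that group contains a nontrivial torus.

Thus $W_1\otimes W_2$ has finite local monodromy along every curve, and the level structure makes it trivial. By Proposition~\ref{P:tate}(c) and Theorem~\ref{T:smooth}(c), the same is true of $H^1_\ell(A)$. Apply Lemma~\ref{L:extend} to a normal projective model of $U$ to obtain $Y$. The inertia group of a divisor of $Y$ acts trivially on $W_1\otimes W_2$, so it acts on each $W_i$ by scalars. These are roots of unity congruent to $1$ modulo $N$, hence equal to $1$. By purity, $W_1$ and $W_2$ extend to $Y$.
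\end{proof}

From now on we work over $Y$, which we may take to be geometrically connected. We enlarge $k$ freely.

\subsection{A $p$-divisible group in two variables}

The constituent $W_1\otimes W_2$ determines an embedding of the center of $\End^0(A)$ into $\Qb$. Choose a CM field $E\subset\Qb$ containing this center and the coefficients of the Frobenius polynomials of $W_1$ and $W_2$. For $\sigma\colon E\to\Qb_*$, write $W_{i,\sigma}$ for the corresponding companion of $W_i$. After composing $E$ with a totally real field having large completions at finitely many primes, we have the following.
\begin{itemize}
\item The field $E$ splits $\End^0(A)$.
\item For each place $v\mid p$, the companions $W_{i,\sigma}$ with $\sigma$ inducing $v$ descend to an object $\cW_{i,v}$ with coefficients in $E_v$.
\item The generic slopes of $\cW_{i,v}$ are valuations of elements of $E_v$.
\end{itemize}

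Replace $A$ by a power in whose endomorphism algebra $E$ is a maximal subfield. Then in every category the $\sigma$-eigenspace of $H^1(A)$ is $W_{1,\sigma}\otimes W_{2,\sigma}$. We may therefore identify the Dieudonn\'e isocrystal of $A$ with the restriction to the diagonal of the $F$-isocrystal
\[\cM:=\bigoplus_{v\mid p}\cW_{1,v}\boxtimes_{E_v}\cW_{2,v}\]
on $Y\times Y$.

Choose a polarization $\lambda$ of $A$ whose Rosati involution induces complex conjugation on $E$ \cite[Lemma~9.2]{Kot}. We claim that it extends uniquely from the diagonal to a conjugate-linear morphism $\Psi\colon\cM^\vee(-1)\to\cM$. By uniqueness of companions, we have
\[W_{1,\bar\sigma}^\vee\cong W_{1,\sigma},\qquad W_{2,\bar\sigma}^\vee(-1)\cong W_{2,\sigma}.\]
Hence, after extending scalars to $\Qb_p$, the conjugate-linear morphisms form a sum of lines indexed by $\sigma$, both on $Y\times Y$ and on the diagonal. Restriction is bijective on each line, which proves the claim. Note that each $\sigma$-component of $\Psi$ is an external product.

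Apply Lemma~\ref{L:lattice} to each $\cW_{i,v}$, using its extreme generic slopes. We get lattices over an open subset $Y^\circ$ whose complement has codimension at least $2$. The two smallest slopes have sum at least $0$, and the two largest have sum at most $1$. So the external products form a lattice $M$ in $\cM$ with $pM\subseteq\varphi(F^*M)\subseteq M$. By \cite[Main Theorem~1]{dJ95}, $M$ is the Dieudonn\'e crystal of a $p$-divisible group $\cG$ on $Y^\circ\times Y^\circ$.

\subsection{The diagonal and the graph of Frobenius}

Choose a smooth curve $C\subseteq Y^\circ$ which is the inverse image of a line under a finite linear projection $Y\to\PP^{\dim Y}$. (If $\dim Y=1$, take $C=Y$.) By the Lefschetz theorem, restriction to $C$ preserves the \'etale monodromy groups. Let $g$ be the genus of $C$ and put $q:=\#k$.

For $x\in C(k)$, let $\alpha_i$ and $\beta_j$ be the eigenvalues of Frobenius on $W_{1,x}$ and $W_{2,x}$. Call $x$ \emph{good} if $\alpha_i\beta_j=\alpha_{i'}\beta_{j'}$ implies $\beta_j=\beta_{j'}$.

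Failure of this condition forces the Frobenius class into one of finitely many proper subgroups of a maximal torus of $\overline G(W_1)\times\overline G(W_2)$. Here we have made a constant twist and enlarged $k$, so that this product is also the arithmetic monodromy group. By Deligne's equidistribution theorem \cite[Th\'eor\`eme~3.5.3]{Weil2}, the number $b$ of points which are not good is $o(q)$ as $k$ grows.

The diagonal and the graph of the $q$-Frobenius $\Fr$ meet transversally in $C\times C$, at the $\nu:=\#C(k)$ points $(x,x)$ with $x\in C(k)$. Let $S$ be the blowup of $C\times C$ at the $b$ intersection points which are not good. Let $\Delta,\Gamma\subset S$ be the strict transforms of the two curves. We identify both with $C$ by the first projection.

\begin{lemma}\label{L:positive}
For $k$ large, $\Delta\cup\Gamma$ is set-theoretically the inverse image of a line under a surjective morphism $S_{\kb}\to\PP^2_{\kb}$.
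\end{lemma}
\begin{proof}
We have
\[\Delta^2=2-2g-b,\qquad\Gamma^2=q(2-2g)-b,\qquad\Delta\cdot\Gamma=\nu-b.\]
Since $\nu\sim q$ and $b=o(q)$, there are positive integers $s,t$ with
\[\frac{2g+b}{\nu-b}<\frac ts<\frac{\nu-b}{2gq+b}.\]
The divisor $s\Delta+t\Gamma$ then has positive degree on both of its components. By \cite[Theorem~III.4.2]{Har}, a multiple of it is the pullback of an ample divisor under a birational morphism. Compose this morphism with a suitable finite projection to $\PP^2$.
\end{proof}

Fix such a $k$. Later extensions of the base field will not change $S$ or $\Gamma$.

\begin{lemma}\label{L:glue}
For some positive integer $c$, the restriction of $(\cG,c\Psi)$ to $\Delta\cup\Gamma$ comes from a polarized abelian scheme with level structure.
\end{lemma}
\begin{proof}
Let $x$ be good. The map $\alpha_i\beta_j\mapsto\beta_j$ is well defined and is Galois equivariant over $E$, so it is given by a polynomial $Q_x\in E[T]$. Let $\pi_x$ be the Frobenius endomorphism of $A_x$ and put
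\[u_x:=Q_x(\pi_x)\in\End^0(A_x)^\times.\]
Frobenius is semisimple on $W_{1,\sigma,x}\otimes W_{2,\sigma,x}$, and hence on each factor. So in every category and for every $\sigma$,
\begin{equation}\label{eq:u}
u_x\text{ acts on }W_{1,\sigma,x}\otimes W_{2,\sigma,x}\text{ as }1\otimes\mathrm{Frob}_x.
\end{equation}

We first adjust $A|_C$ away from $p$. The finitely many $u_x$ act as automorphisms of the $\ell'$-adic Tate modules for almost all primes $\ell'$. For each remaining $\ell'\neq p$, and for $\ell'=\ell$, choose lattices $L_{i,\sigma}\subset W_{i,\sigma}$. For $\ell'=\ell$, choose them to be trivial modulo $N$. Intersect $\bigoplus_\sigma L_{1,\sigma}\otimes L_{2,\sigma}$ with the $\QQ_{\ell'}$-cohomology of $A$. By \eqref{eq:u}, each $u_x$ is an automorphism of the fiber of the resulting lattice. After a prime-to-$p$ isogeny, we may thus assume that each $u_x$ is an automorphism of all prime-to-$p$ Tate modules and preserves a fixed level structure on $A|_C$.

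We next adjust at $p$. We have already identified $\cM|_\Delta$ with the isocrystal of $A|_C$. The Frobenius structures $\Fr^*\cW_{2,v}\cong\cW_{2,v}$ identify $\cM|_\Gamma$ with the same isocrystal. Under this second identification, $\Psi$ corresponds to $\lambda$ times a power of $q$, because its components are external products. We obtain abelian schemes $A_\Delta$ and $A_\Gamma$, each related to $A|_C$ by a $p$-power quasi-isogeny, whose $p$-divisible groups are $\cG|_\Delta$ and $\cG|_\Gamma$. For $c$ sufficiently divisible, $c\Psi$ is a homomorphism $\cG\to\cG^\vee$ and comes from polarizations of both $A_\Delta$ and $A_\Gamma$.

At a good point $x$, the two identifications of $\cM_{(x,x)}$ with the isocrystal of $A_x$ differ by $1\otimes\mathrm{Frob}_x$, which is $u_x$ by \eqref{eq:u}. So $u_x$ gives a quasi-isogeny between $A_{\Delta,x}$ and $A_{\Gamma,x}$ inducing the identity of $\cG_{(x,x)}$. It is an isomorphism at every prime, and it respects polarizations and level structures. The morphisms $\Delta\to\cA$ and $\Gamma\to\cA$ therefore agree at the nodes of $\Delta\cup\Gamma$. They glue, and so do the identifications with $\cG$.
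\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:factor}]
By Lemmas~\ref{L:alg}, \ref{L:positive}, and \ref{L:glue}, the pair $(\cG,c\Psi)$ comes from a polarized abelian scheme with level structure over a dense open subset of $C\times C$. After enlarging $k$, choose $y\in C(k)$ such that $C\times\{y\}$ meets this subset. Since $\cG$ is defined on all of $C\times\{y\}$, the abelian scheme and its identification with $\cG$ extend over this whole curve \cite[2.5, Corollary~1.2]{dJ98}.

If $\dim Y>1$, apply Lemma~\ref{L:alg} again, to $C\subset Y$ and $\cG|_{Y^\circ\times\{y\}}$. In all cases we get an abelian scheme $B$ over a dense open subset of $Y$ whose isocrystal is $\cM|_{Y\times\{y\}}$. Comparing Frobenius polynomials gives
\[H^1_\ell(B)\cong\bigoplus_{\sigma\colon E\to\Qb_\ell}W_{1,\sigma}\otimes W_{2,\sigma,y}.\]
The second factors are constant, so this contains a constant twist of $W_1$.
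\end{proof}

\section{Normal varieties}

\begin{hypothesis}
Throughout this section, $X$ and $\cE$ are as in Theorem~\ref{T:A}. Unless another category is specified, $H^1$ is taken in the category of $\cE$.
\end{hypothesis}

\subsection{An abelian scheme adapted to $\cE$}

\begin{lemma}\label{L:adapted}
There are a dense open subset $U\subseteq X^{\mathrm{sm}}$ and an abelian scheme $B$ over $U$ with the following properties.
\begin{enumerate}
\item[(i)] We have $\cE|_U\prec H^1(B)$.
\item[(ii)] Over every sufficiently large finite \'etale cover $U'$ of a dense open subset of $U$, each simple factor of $B$ has a constituent $W$ in its $H^1$ such that $W\otimes W^\vee\prec\cE|_{U'}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Both properties pass to companions on the smooth locus, so we may argue with an $\ell$-adic companion. Take $U'$ and $A\neq0$ as in Definition~\ref{D:origin}. After a finite cover, $G:=\overline G(H^1_\ell(A))$ is connected and semisimple, and all constituents of $H^1_\ell(A)$ are geometrically irreducible. Twist each constituent so that its determinant has finite order. After enlarging $k$, the sum of these twists is given by a homomorphism $\pi_1(U')\to G(\Qb_\ell)$ \cite[1.3.12]{Weil2}.

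The simply connected cover $\widetilde G\to G$ is a local isomorphism on $\ell$-adic points, so after another finite cover this homomorphism lifts to $\widetilde G$. We regard representations of $\widetilde G$ as lisse sheaves. Up to constant twists of its constituents, $\cE|_{U'}$ is a representation $V$ of $G$.

Write $\widetilde G=G_1\times G_2$, where $G_2$ is the product of the simple factors acting trivially on $V$. Each constituent of $H^1_\ell(A)$ has the form $W_1\otimes W_2$. Here $W_1$ is an irreducible representation of $G_1$, and $W_2$ is a constant twist of an irreducible representation of $G_2$.

The kernel of $G_1$ on $V$ is central, so $W_1\otimes W_1^\vee\prec\cE|_{U'}$. On the other hand, an element of $G_1$ which acts trivially on all the $W_1$ maps to $1$ in $G$. So $\cE|_{U'}\prec\bigoplus W_1$.

By Proposition~\ref{P:factor}, after changing $U'$ each $W_1$ occurs up to constant twist in $H^1_\ell$ of an abelian scheme. We may take these abelian schemes to be geometrically simple, and we may take $U'$ to be finite \'etale and Galois over some $U$. Let $B$ be the Weil restriction of their product to $U$.

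The pushforward of a tensor construction is a summand of the same construction on the pushforward, so (i) follows by adjunction. Over $U'$, the simple factors of $B$ are Galois conjugates of the chosen ones. As $\cE$ is defined over $U$ and each $W_1$ stays irreducible on all finite covers, (ii) follows.
\end{proof}

\begin{notation}\label{N:setup}
Fix such a $B$. Let $X'\to X$ be a finite cover which is generically Galois with group $\Sigma$. Shrink $U$ so that its inverse image $U'$ is \'etale over it. We take $X'$ large enough that (ii) holds, that the $\det W$ are constant, and that $B_{U'}$ has a level structure. By Proposition~\ref{P:descent}(a), each $W\otimes W^\vee$ extends to $X'$.

Let $\cT$ be the Tannakian category on $U$ generated by $H^1(B)$ and finitely many constant objects of rank $1$. We include enough of these to account for the $\det W$ and for all twists in (i) and (ii). Let $G$ now denote the Tannakian group of $\cT$. After enlarging $X'$, the group of the pullback of $\cT$ to $U'$ is the identity component $G^\circ$ \cite[Proposition~2.29]{Ked1}.

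Let $J\subseteq G$ be the normal subgroup acting trivially on $\cE$ and on the constant generators. Then $J\cap G^\circ$ acts on each $W$ by scalars of determinant $1$. All these conditions persist if $X'$ is enlarged further.
\end{notation}

Suppose that $B$ extends to an abelian scheme over a smooth alteration $Y$ of $X'$. Then every object of $\cT$ extends to $Y$, so each $y\in Y(\kb)$ defines a fiber functor $\omega_y$ on $\cT$. Specialization embeds $R:=\End^0(B_{U'})$ into $\End^0(B_y)$.

\begin{lemma}\label{L:key}
Suppose that $\gamma\in\End^0(B_y)^\times$ acts on $H^1(B_y)$ as an element of $J$. Then $\gamma\in R$ and $\gamma^m=1$, where $m:=\#\pi_0(G)\cdot(2\dim B_y)!$.
\end{lemma}
\begin{proof}
Let $e$ be a primitive central idempotent of $R$, and let $K$ be the center of $eR$. Choose $W$ as in (ii) for the corresponding simple factor. The projector $\varepsilon\in K\otimes\Qb_*$ onto the $W$-isotypic component corresponds to an embedding $\sigma\colon K\to\Qb_*$.

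For $h\in G^\circ$, the commutator $\gamma^{-1}h\gamma h^{-1}$ lies in $J\cap G^\circ$. It therefore acts on $W$ by a root of unity of bounded order. As $G^\circ$ is connected, this root of unity is $1$. So the restriction of $\gamma$ to the $W$-isotypic component commutes with $G^\circ$. By Proposition~\ref{P:tate}(a), $\varepsilon\gamma\in R\otimes\Qb_*$.

Put $P:=\End^0(B_y)/R$. The $K$-vector space $eP$ injects into $eP\otimes_{K,\sigma}\Qb_*=\varepsilon(P\otimes\Qb_*)$. Hence $e\gamma\in R$, and summing over $e$ gives $\gamma\in R$. Finally, $\gamma^{\#\pi_0(G)}$ acts through $J\cap G^\circ$, so $\varepsilon(\gamma^m-1)=0$. The same argument, with $R$ in place of $P$, gives $\gamma^m=1$.
\end{proof}

\subsection{Monodromy around cycles of curves}

\begin{prop}\label{P:cycles}
There is a finite cover of $X'$ to which $H^1(B)$ extends in every category.
\end{prop}
\begin{proof}
By Proposition~\ref{P:tate}(c), each constituent $W'$ of $H^1_\ell(B_{U'})$ is a companion of some $W$ as in (ii). Recall that $W\otimes W^\vee$ extends to $X'$.

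\emph{Step 1: extension to an alteration.} Let $C\to X'$ be a smooth curve meeting $U'$. By Theorem~\ref{T:smooth}(c), the pullback of $W'\otimes W'^\vee$ extends to $C$, so inertia acts on $W'$ by scalars. Inertia is unipotent because of the level structure, so it acts trivially. By Lemma~\ref{L:extend}, $B$ extends over a smooth alteration $Y$ of $X'$. Let $f\colon Y\to X_1$ be the Stein factorization of $Y\to X'$. We will descend $H^1(B)$ to $X_1$.

\emph{Step 2: transport along a contracted curve.} Let $C$ be a smooth geometrically connected curve over a finite field, mapping into a closed fiber of $f$. Then $W\otimes W^\vee$ is constant on $C$, and hence so is its semisimple companion $W'\otimes W'^\vee$. The geometric fundamental group of $C$ thus acts on $W'$ by scalars. These are roots of unity because $\det W'$ has finite geometric monodromy, and the level structure makes the action trivial. Hence $H^1_\ell(B_C)$ is constant.

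By Proposition~\ref{P:tate}(a), $B_C$ is isogenous to a constant abelian scheme, after extending the base field. For $y,y'\in C(\kb)$ we obtain a quasi-isogeny $B_y\to B_{y'}$ which induces parallel transport in every category. It respects the prime-to-$p$ Tate modules and the level structure. It also induces an isomorphism between $\omega_y$ and $\omega_{y'}$. This isomorphism is the identity on the constant objects and on $\cE$, since these are pulled back from $X$.

\emph{Step 3: transport around a cycle.} Composing these quasi-isogenies along a closed chain of curves in a fiber gives an element $\gamma$ as in Lemma~\ref{L:key}. It has finite order and preserves the level structure, so $\gamma=1$. Any two $\kb$-points $y,y'$ of a fiber of $f$ are joined by a chain of curves. We therefore get quasi-isogenies $\tau_{y,y'}\colon B_y\to B_{y'}$ which are independent of the chain and are compatible with composition.

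\emph{Step 4: descent.} The finite \'etale cover $B[\ell^n]$ is trivial on each geometric closed fiber of $f$. Otherwise, two distinct points above one point would be joined by a chain of curves in the cover, contradicting Step 3. By proper base change, the $\ell$-adic Tate module of $B$ descends to $X_1$. Its descent datum $\theta_\ell$, on $Z:=Y\times_{X_1}Y$, has fiber $\tau_{y,y'}$ at $(y,y')$.

Choose a proper surjection $Z'\to Z$ with $Z'$ smooth. On each component of $Z'$, Tate's conjecture for homomorphisms places $\theta_\ell$ in $\Hom(p_1^*B,p_2^*B)\otimes\QQ_\ell$. Specialization of homomorphisms is injective and $\theta_\ell$ is rational at a closed point. So $\theta_\ell$ is a quasi-isogeny $\theta$ over $Z'$.

In any category, $\theta$ induces an isomorphism between the two pullbacks of $H^1(B)$ to $Z'$, whose closed fibers are given by the $\tau_{y,y'}$. By Proposition~\ref{P:descent}(b), this isomorphism descends to $Z$. It satisfies the cocycle condition by Step 3. A second application of Proposition~\ref{P:descent}(b) descends $H^1(B)$ to $X_1$.
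\end{proof}

\subsection{Finite descent}

The next lemma does not involve $\cE$.

\begin{lemma}\label{L:rational}
Let $B$ be an abelian scheme over a dense smooth open subset of a normal variety $T$. Suppose that $H^1(B)$ extends to an object $\cH$ on $T$ in every category. Let $Y,Y'$ be smooth alterations of $T$ over which $B$ extends, and let $y,y'$ be $\kb$-points above the same point $t$. Then the identifications
\[H^1(B_y)=\cH_t=H^1(B_{y'})\]
in all categories are induced by a single quasi-isogeny.
\end{lemma}
\begin{proof}
Put $Z:=Y\times_TY'$, and let $Z'\to Z$ be a morphism from a smooth variety. If the assertion holds at the image of one point of $Z'$, it holds at the images of all. Indeed, as in Step 4 above, the $\ell$-adic identification is then a quasi-isogeny over $Z'$. In any other category, this quasi-isogeny induces the given identification at one point, and hence everywhere.

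If $Z'$ dominates $T$, the assertion holds on $Z'$, since the two pullbacks of $B$ agree generically and therefore everywhere. Taking for $Z'$ alterations of the irreducible components of $Z$, we are reduced to showing that every connected component of $Z$ dominates $T$.

Let $T_1,T_1'$ be the Stein factorizations of $Y,Y'$ over $T$. Then $Z\to T_1\times_TT_1'$ is proper and surjective with connected fibers. Moreover $T_1\times_TT_1'\to T$ is open, because $T$ is normal. This proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:A}]
By Proposition~\ref{P:cycles}, we may enlarge $X'$ so that in every category $H^1(B)$ extends to an object $\cH$ on $X'$. By full faithfulness, $\cH$ is $\Sigma$-equivariant. Use Lemma~\ref{L:extend} to choose a smooth alteration $f\colon Y\to X'$ over which $B$ extends.

Let $\delta\in\Sigma$ fix a point $x'\in X'(\kb)$, and choose $y$ above $x'$. Apply Lemma~\ref{L:rational} to the alterations $f$ and $\delta\circ f$. It shows that the action of $\delta$ on $\cH_{x'}$ is induced, in all categories, by one element $\gamma_{\delta,x'}\in\End^0(B_y)^\times$. In the category of $\cE$, this action is a tensor automorphism of $\omega_y$. It is trivial on $\cE$ and on the constant objects, since these are defined on $X$. By Lemma~\ref{L:key}, $\gamma_{\delta,x'}\in R$.

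Let $\Theta\subseteq R^\times$ be generated by all the $\gamma_{\delta,x'}$. This group is stable under $\Sigma$. Whether an element of $R^\times$ acts through $J$ does not depend on $y$, because the fiber functors on the pullback of $\cT$ to $U'$ are all isomorphic. So all of $\Theta$ acts through $J$. By Lemma~\ref{L:key}, $\Theta$ is a linear group of finite exponent in characteristic $0$, and hence is finite by Burnside's theorem.

By Lemma~\ref{L:adapted}(i), a constant twist $\cE|_U\otimes\Lambda$ embeds into a tensor construction on $H^1(B)$. In each category, let $\mathcal V$ be the subobject of $\Theta$-invariants in this tensor construction. It is defined over $U$ because $\Theta$ is stable under $\Sigma$. We record three properties of $\mathcal V$.
\begin{enumerate}
\item[(1)] In the category of $\cE$, it contains $\cE|_U\otimes\Lambda$, because $\Theta$ acts through $J$.
\item[(2)] The objects $\mathcal V$ in the various categories are companions, with rational Frobenius polynomials. Indeed, for $x\in U$, the trace of the $n$-th power of Frobenius on $\mathcal V_x$ is the average over $\theta\in\Theta$ of the traces of the quasi-isogenies $\theta\pi_x^n$ on the tensor construction.
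\item[(3)] In every category, $\mathcal V$ extends to $X$. To see this, note that its pullback extends equivariantly to $X'$, and that the stabilizer of each $x'\in X'(\kb)$ acts trivially on the fiber. Hence the equivariant structure descends along the finite surjection $\Sigma\times X'\to X'\times_XX'$ to a descent datum. This datum is effective by Proposition~\ref{P:descent}(b).
\end{enumerate}

By (1), (2), and Theorem~\ref{T:smooth}(b), every companion of $\cE|_U$ is a constant twist of a constituent of some $\mathcal V$. By (3) and Proposition~\ref{P:descent}(a), it extends to an object $\cF$ on $X$, irreducible with determinant of finite order. By full faithfulness, $\cF$ restricts to the given companion on $X^{\mathrm{sm}}$.

Finally, let $C\to X$ be a smooth connected curve meeting $X^{\mathrm{sm}}$. By Theorem~\ref{T:smooth}(c), the pullbacks of $\cE$ and $\cF$ are companions on all of $C$. This gives equality of the Frobenius polynomials at accessible points. Every closed point is in the image of such a curve, possibly with a larger residue field, and this gives the last assertion.
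\end{proof}

\subsection{Frobenius at the singular points}

\begin{proof}[Proof of Theorem~\ref{T:B}]
Taking a simple factor of the Weil restriction of $A$, we find a simple abelian scheme $B$ over a dense open subset of $X^{\mathrm{sm}}$ such that a constant twist of $\cE$ is a constituent of $H^1(B)$. By Proposition~\ref{P:tate}(c), every constituent of $H^1(B)$ in every category is a constant twist of a companion of $\cE$. By Theorem~\ref{T:A}, $H^1(B)$ extends to an object $\cH$ on $X$ in every category. The center $K$ of $\End^0(B)$ acts on $\cH$.

Let $x$ be a closed point of $X$, and let $\Fr_x$ be the $\#\kappa(x)$-power Frobenius morphism. By Lemma~\ref{L:extend}, applied after adding a level structure, $B$ extends over a smooth alteration $Y$ of $X$. Choose $y\in Y(\kb)$ above $x$. Then $y$ and $\Fr_x(y)$ lie above the same $\kb$-point of $X$.

The Frobenius automorphism of $\cH_x$ is induced by the composite of the relative Frobenius $B_y\to B_{\Fr_x(y)}$ with the quasi-isogeny $B_{\Fr_x(y)}\to B_y$ of Lemma~\ref{L:rational}. This composite commutes with $K$ and does not depend on the category. By Proposition~\ref{P:tate}(b), the eigenspaces of $K$ on $\cH$ are companions at $x$. Each eigenspace is a multiple of a single constituent, always with the same multiplicity. So the constituents are companions at $x$, and removing the constant twist finishes the proof.
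\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:rank2}]
Pass to an $\ell$-adic companion on the given open subset. After a finite \'etale cover and a constant twist, its determinant is $\Qb_\ell(-1)$. It remains irreducible, since its geometric monodromy group is $\mathrm{SL}_2$. Krishnamoorthy and P\'al \cite{KP2} show that such a sheaf of rank $2$, with infinite monodromy at infinity, is a summand of $H^1_\ell$ of an abelian scheme over a dense open subset, provided that all its crystalline companions exist. They do exist by Theorem~\ref{T:smooth}(b). Transferring back to the category of $\cE$, we see that Theorem~\ref{T:B} applies.
\end{proof}

\end{document}
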